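\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ther}{Theorem}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\sw}{\mathcal{SW}}
\newcommand{\Sig}{\Sigma}
\newcommand{\bd}{\partial}
\newcommand{\x}{\times}
\newcommand{\pp}{\mathfrak p}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Multiples of tori in symplectic 4--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every symplectic torus $T$ of square zero in a closed symplectic
4--manifold and every $m\ge2$, we decide whether $m[T]$ contains infinitely
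many smooth isotopy classes of symplectic tori. For $m\ge4$ it always does,
and the same holds for surfaces of every higher genus.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the following question.

\begin{quotation}
\noindent Suppose that $\Sig$ is a symplectic surface of positive genus and
self-intersection $0$ in a symplectic 4--manifold $X$, and that $m\ge2$. When
does $m[\Sig]$ have infinitely many nonisotopic symplectic representatives?
\end{quotation}

Symplectic 4--manifolds and surfaces will be closed and connected, surfaces
will be embedded, and isotopies will be smooth, unless we say otherwise. The
terms `rational' and `ruled' include blowups. We call $\Sig$
\emph{$H_1$--injective} if $H_1(\Sig;\Q)\to H_1(X;\Q)$ is injective.

For a torus $T$ we give a complete answer. Two kinds of pair $(X,T)$ are
exceptional.
\begin{itemize}
\item[(E)] $X$ is a symplectic blowup of $\CP$ at $n\ge9$ points, and
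$[T]=3h-e_1-\dots-e_9$, where $h$ is the class of a line and the $e_i$ are the
exceptional classes. The basic example is a fiber of the rational elliptic
surface $E(1)$.
\item[(R)] $X$ is ruled over a torus, and $\pi_1(T)\to\pi_1(X)$ is an
isomorphism. The basic example is $T^2\x\{\mathrm{pt}\}\subset T^2\x S^2$.
\end{itemize}

\begin{thA}
Let $T$ be a symplectic torus of self-intersection $0$ in a symplectic
4--manifold $X$, and let $m\ge2$.
\begin{itemize}
\item[(a)] If $(X,T)$ has type {\rm(E)} and $m=2$, all symplectic tori in the
class $m[T]$ are isotopic.
\item[(b)] If $(X,T)$ has type {\rm(R)} and $m\le3$, they fall into finitely
many isotopy classes.
\item[(c)] In every other case, each neighborhood of $T$ contains infinitely
many symplectic tori in the class $m[T]$ which are pairwise nonisotopic in
$X$. If $m\ge4$, or if $T$ is not $H_1$--injective, they can be chosen
pairwise inequivalent under all diffeomorphisms of $X$.
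\end{itemize}
\end{thA}

The idea of braiding a torus to obtain such families is due to Fintushel and
Stern \cite{FS1}. The most general earlier results known to us are the
following two.

\begin{ther}[Fintushel and Stern \cite{FS2}; Etg\"u and Park \cite{EP}]
Suppose that $b^+(X)>1$. Then $m[T]$ contains infinitely many nonisotopic
symplectic tori if $X$ is simply connected and $m\ge2$ \cite{FS2}, or if $[T]$
is primitive, $H^1(X\setminus T)=0$ and $m\ge3$ \cite{EP}.
\end{ther}

There are also examples with $b^+=1$ in \cite{FS1,FS2,EP,Sm}. Theorem A makes
no assumption on $b^+$, on $\pi_1$, or on the class $[T]$. Part (a) also
corrects two published statements. The theorem in the introduction of
\cite{FS2} omits the hypothesis $b^+>1$, and \cite[Theorem 1]{EP} includes
twice the fiber class of $E(1)$. Both fail for that class, for a reason
explained at the end of section \ref{rat}. Theorem A shows that type (E) with
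$m=2$ is the only case in which either statement fails.

Less has been known in higher genus. Smith \cite{Sm} used branched covers to
distinguish braided surfaces in products such as $\Sig\x S^2$; see \cite{APY}
for a recent development. Park, Poddar and Vidussi \cite{PPV} built particular
simply connected manifolds containing infinite families in each genus. We show
that no special ambient manifold is needed.

\begin{thB}
Let $\Sig$ be a symplectic surface of genus $g\ge1$ and self-intersection $0$
in a symplectic 4--manifold $X$. Suppose that $m\ge4$, or that $m=3$ and $\Sig$
is not $H_1$--injective. Then each neighborhood of $\Sig$ contains infinitely
many symplectic surfaces in the class $m[\Sig]$ whose complements in $X$ have
pairwise nonisomorphic fundamental groups.
\end{thB}

Thus every $m\ge3$ works if $X$ is simply connected. The case $m=2$ cannot be
added, by Theorem A(a). The condition for $m=3$ cannot be dropped in any genus,
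by Proposition \ref{bundle}. Two matters are left open. For $g\ge2$ we do not
classify the cases outside Theorem B. Nor do we treat $m=1$, where braiding
gives nothing and the known examples, such as \cite{EP2,V}, use further tori
in $X$.

Theorem B is proved in section \ref{cyc} by an elementary argument in the
spirit of \cite{Sm}. In section \ref{sum} we treat $m=2$ for tori that are not
$H_1$--injective, using the fiber sum with $E(1)$ as in \cite{EP,FS2}. Section
\ref{fr} deals with $H_1$--injective tori by a different method: an isotopy
between two cables would produce a torus of positive square in a finite cover
of $X$. The exceptional pairs occupy sections \ref{rul} and \ref{rat}.

\section{Seiberg--Witten invariants}\label{sw}

We collect the results that will be needed. In this section and in section
\ref{sum}, $H_2$ denotes integral homology modulo torsion, and classes are
identified with their Poincar\'e duals.

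For a closed oriented 4--manifold $Z$ with $b^+>1$, let $\sw_Z\in\Z H_2(Z)$ be
the Seiberg--Witten invariant, taken up to sign. The group ring element
corresponding to $\alpha\in H_2(Z)$ is written $t_\alpha$. Let
$\Delta(Z)\subset H_2(Z;\R)$ be the Newton polytope of $\sw_Z$, that is, the
convex hull of its support. It is symmetric about the origin, and
\[
\nu(Z)=\#\bigl(\Delta(Z)\cap H_2(Z)\bigr)
\]
is an invariant of the oriented diffeomorphism type. The blowup formula gives
$\nu(Z\#\CPb)=3\nu(Z)$. If $Z$ is symplectic, the canonical class $K_Z$ lies in
the support of $\sw_Z$ by the theorems of Taubes \cite{T1}.

Taubes \cite{T3} also defines an invariant $\sw_Y$ for a compact oriented $Y$
bounded by a 3--torus and equipped with a class $\varpi\in H^2(Y;\R)$ that is
nonzero on $\bd Y$. It is a formal series in $H_2(Y)$.

\begin{ther}[Taubes \cite{T3}]
Let $Z=Y_1\cup_{T^3}Y_2$ be closed with $b^+(Z)>1$, and let
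$\varpi\in H^2(Z;\R)$ be nonzero on $T^3$. Then $\sw_Z$ is the product of the
images of $\sw_{Y_1}$ and $\sw_{Y_2}$, these being defined by the restrictions
of $\varpi$.
\end{ther}

The invariant of $T^2\x D^2$ is $t_T+t_T^3+\cdots$, where $T$ is the core and
$\varpi(T)>0$. The exterior $E_0$ of a regular fiber of $E(1)$ is simply
connected, and $\sw_{E_0}=1$ \cite{McT,T3}. Every orientation-preserving
diffeomorphism of $\bd E_0$ extends over $E_0$ \cite[Section 8.3]{GS}. Note
also that if $H_1(Y_2;\Q)=0$, then the exact sequences of $(Z,Y_1)$ show that
$H_2(Y_1)$ injects into $H_2(Z)$ and that every class in $H^2(Y_1;\R)$ extends
over $Z$.

Let $E_0'$ be the result of a logarithmic transform of multiplicity $2$ on a
fiber of $E_0$, and let $u$ be the class of the multiple fiber. Then
$H_1(E_0';\Q)=0$. The union $E_0'\cup E_0$ is the elliptic surface $E(2)_2$,
whose invariant is $t_u+t_u^{-1}$ \cite{FS3}. Hence
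\begin{equation}\label{log}
\sw_{E_0'}=t_u+t_u^{-1}.
\end{equation}

We use three more facts about a symplectic 4--manifold $(Y,\omega)$ with
canonical class $K$.
\begin{itemize}
\item[(S1)] If $Y$ is not rational or ruled, then $K\cdot\omega\ge0$. If it is
also minimal, then $K^2\ge0$ \cite{T1,T2,Liu}.
\item[(S2)] A smooth oriented surface $C\subset Y$ of genus $g\ge1$ with
$C^2\ge0$ and $\omega\cdot C>0$ satisfies $2g-2\ge C^2+K\cdot C$. If $b^+>1$,
then $2g-2\ge C^2+|K\cdot C|$ whatever the value of $\omega\cdot C$. See
\cite{KM,T1} for $b^+>1$ and \cite{LL} for $b^+=1$.
\item[(S3)] A symplectic sum along surfaces of positive genus is minimal if
neither surface is a section of an $S^2$--bundle and neither complement
contains an exceptional sphere, meaning a symplectic sphere of square $-1$
\cite{U}.
\end{itemize}

\section{Braids and cyclic covers}\label{cyc}

Let $\Sig\subset X$ be symplectic, of positive genus and square $0$. Take a
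tubular neighborhood $\Sig\x D^2$, as small as desired, and let $X_0$ be the
closure of its complement. Fix a map $\theta\colon\Sig\to S^1$ that is onto on
$\pi_1$, and write $\theta$ also for its cohomology class. If $\Sig$ is not
$H_1$--injective, choose this class outside the image of $H^1(X;\Q)$.

Let $\beta$ be an $m$--strand braid whose permutation is an $m$--cycle, and let
$\hat\beta\subset S^1\x D^2$ be its closure. Put
\[
\Sig_\beta=\{(y,z)\in\Sig\x D^2 \mid (\theta(y),z)\in\hat\beta\}.
\]
This is a connected $m$--fold cover of $\Sig$ in the class $m[\Sig]$. After
multiplying the $z$--coordinate by a small constant, its tangent planes are
close to those of $\Sig$, so it is symplectic.

Let $G_\beta=\pi_1(X\setminus\Sig_\beta)$. The space
$(\Sig\x D^2)\setminus\Sig_\beta$ is a bundle of punctured disks over $\Sig$
with the section $\Sig\x\{1\}$. So $G_\beta$ is obtained from $\pi_1(X_0)$ by
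adding generators $x_1,\dots,x_m$ and relations
\begin{equation}\label{pres}
x_1\cdots x_m=\mu,\qquad
\gamma^{-1}x_i\gamma=x_i\cdot\beta^{\theta(\gamma)}
\quad\text{for }\gamma\in\pi_1(\Sig\x\{1\}).
\end{equation}
Here $\mu$ is the meridian of $\Sig$, and braids act on the right by Artin's
rule: $\sigma_i$ sends $x_i$ to $x_ix_{i+1}x_i^{-1}$ and $x_{i+1}$ to $x_i$.
Sending $\pi_1(X_0)$ to $0$ and each $x_i$ to $1$ defines
$\chi\colon G_\beta\to\Z/m$. We look for torsion in $H_1(\ker\chi)$.

Fix $\zeta\ne1$ with $\zeta^m=1$. In the Burau representation $B$ on
$\Z[\zeta]^m$, the matrix $B(\sigma_i)$ is the identity except for the block
\[
\begin{pmatrix}1-\zeta&\zeta\\1&0\end{pmatrix}
\]
in rows and columns $i,i+1$. The representation fixes $\one=(1,\dots,1)$ and
the linear form $\sum\zeta^{i-1}v_i$. Let $V$ be the kernel of this form. Then
$\one\in V$, and both $V$ and $\bar V=V/\langle\one\rangle$ are free. Set
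$L=\bar V$ if $\theta$ is in the image of $H^1(X;\Q)$, and $L=V$ otherwise.

\begin{lem}\label{jump}
The following holds for all primes $p$ outside a finite set independent of
$\beta$. Let $\mathbb K$ be a number field containing $\zeta$, with ring of
integers $\OO$, and let $\pp\subset\OO$ be a prime over $p$. If the fixed space
of $B(\beta)$ has larger dimension in $L\otimes\OO/\pp$ than in
$L\otimes\mathbb K$, then $H_1(\ker\chi;\Z)$ has $p$--torsion.
\end{lem}

\begin{proof}
Let $k$ be $\mathbb K$ or $\OO/\pp$. Since $[\Sig]$ has infinite order, $\mu$
has finite order in $H_1(X_0)$. After discarding finitely many $p$ we may
therefore assume that $p\nmid m$ and that
$\operatorname{Hom}(\pi_1X_0,k)=H^1(X;\Z)\otimes k$. Discarding finitely many
more, we may assume that the restriction $H^1(X;k)\to H^1(\Sig;k)$ has kernel
of the same dimension $b$ as over $\Q$, and that its image contains $\theta$
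exactly when it does over $\Q$.

Consider the space of cocycles $c\colon G_\beta\to k$, satisfying
$c(gg')=c(g)+\zeta^{\chi(g)}c(g')$. A cocycle is given by its restriction
$h\in H^1(X;k)$ to $\pi_1(X_0)$ and the vector $v=(c(x_i))\in k^m$. The
relations \eqref{pres} say that $v\in V\otimes k$ and
\[
B(\beta)^{\theta(\gamma)}v-v=(\zeta-1)h(\gamma)\one\quad\text{for all }\gamma.
\]
The last condition holds exactly when there is an $s\in k$ with
$h|_\Sig=s\theta$ and $B(\beta)v-v=(\zeta-1)s\one$. If $L=V$ then $s$ must be
$0$, and if $L=\bar V$ then every $s$ occurs for some $h$. So the space of
cocycles has dimension $b+f_k$ in the first case and $b+1+f_k$ in the second,
where $f_k$ is the dimension of the fixed space in $L\otimes k$. The
coboundaries form a line. By hypothesis, then, the twisted cohomology
$H^1(G_\beta;k_\zeta)$ has larger dimension for $k=\OO/\pp$ than for
$k=\mathbb K$.

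Since $p\nmid m$, this cohomology is an eigenspace for the action of $\Z/m$ on
$H^1(\ker\chi;k)$. If $H_1(\ker\chi;\Z)$ had no $p$--torsion, we would have
$H^1(\ker\chi;k)=H^1(\ker\chi;\Z)\otimes k$ for both fields. Both eigenspaces
would then be images of one idempotent matrix over the local ring $\OO_\pp$,
and their dimensions would agree.
\end{proof}

\begin{lem}\label{eig}
For $m\ge4$ there are a choice of $\zeta$ and a braid $\beta_0$, whose
permutation is an $m$--cycle, such that $B(\beta_0)$ has an eigenvalue
$\lambda$ with $|\lambda|>1$.
\end{lem}

\begin{proof}
As $m\ge4$, we can choose $\zeta$ with $\operatorname{Re}\zeta<-1/2$. Let $M$
be the upper left $3\x3$ block of $B(\sigma_1\sigma_2^{-1})$. It has
determinant $1$, trace $2-2\operatorname{Re}\zeta>3$, and an eigenvalue $1$.
Its other eigenvalues are thus $\rho^{\pm1}$ with $\rho>1$, and
$\operatorname{tr}M^j\to\infty$.

For $j\equiv1\pmod3$, the permutations of the braids
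\[
\beta_j^\pm=(\sigma_1\sigma_2^{-1})^j\,\sigma_3^{\pm1}\sigma_4\cdots\sigma_{m-1}
\]
are $m$--cycles. The $(3,3)$ entries of $B(\sigma_3)$ and $B(\sigma_3^{-1})$
are $1-\zeta$ and $0$. Hence, with $c^\pm$ independent of $j$,
\begin{align*}
\operatorname{tr}B(\beta_j^+)&=(M^j)_{11}+(M^j)_{22}+(1-\zeta)(M^j)_{33}+c^+,\\
\operatorname{tr}B(\beta_j^-)&=(M^j)_{11}+(M^j)_{22}+c^-.
\end{align*}
If both sequences were bounded, $\operatorname{tr}M^j$ would be bounded too.
So one of these traces exceeds $m$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem B]
A finitely generated group has finitely many subgroups of index $m$, and only
finitely many primes occur in the torsion of their abelianizations. It
therefore suffices to show that, for infinitely many $p$, some braid satisfies
the hypothesis of Lemma \ref{jump}.

Suppose that $m\ge4$. Take $\zeta,\beta_0,\lambda$ from Lemma \ref{eig}, put
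$\mathbb K=\Q(\zeta,\lambda)$, and let $A$ be the action of $B(\beta_0)$ on
$L$. The action on $\one$ and on $\Z[\zeta]^m/V$ is trivial, so $\lambda$ is an
eigenvalue of $A$. It is a unit of $\OO$ because $A$ is invertible over
$\Z[\zeta]$. Let $N$ be a common multiple of $m$ and of the orders of those
eigenvalues of $A$ that are roots of unity. For $n>1$ with $n\equiv1\pmod N$,
the permutation of $\beta_0^n$ is an $m$--cycle. Moreover $1+A+\dots+A^{n-1}$
is invertible over $\mathbb K$, so that $\ker(A^n-1)=\ker(A-1)$ there.

Infinitely many primes $\pp$ divide at least one of the numbers $\lambda^n-1$
with such $n$. Otherwise the equation $x+y=1$ would have infinitely many
solutions $(\lambda^n,1-\lambda^n)$ in a finitely generated subgroup of
$\mathbb K^*$, contrary to the Siegel--Mahler theorem on unit equations
\cite[Chapter 5]{BG}. Choose vectors in $L\otimes\OO$ forming a basis of
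$\ker(A-1)$ over $\mathbb K$, and add a $\lambda$--eigenvector in
$L\otimes\OO$. These vectors remain independent modulo all but finitely many
$\pp$. When $\pp$ divides $\lambda^n-1$, all of them are fixed by $A^n$ modulo
$\pp$. So Lemma \ref{jump} applies to $\beta_0^n$ and $\pp$.

Now suppose that $m=3$ and $\Sig$ is not $H_1$--injective. Then $L=V$ has rank
$2$. The action $A$ of $\sigma_1\sigma_2^{-1}$ on $V$ fixes $\one$ and has
determinant $1$, so $(A-1)^2=0$. The vectors
\[
B(\sigma_1)v-v=(v_2-v_1)(\zeta,-1,0),\qquad
B(\sigma_2)v-v=(v_3-v_2)(0,\zeta,-1)
\]
agree only for multiples $v$ of $\one$, so $A\ne1$. For a prime $p\ne3$, the
permutation of $(\sigma_1\sigma_2^{-1})^p$ is a 3--cycle. Its action
$A^p=1+p(A-1)$ is the identity modulo $p$ but not over $\Q(\zeta)$. Again Lemma
\ref{jump} applies.
\end{proof}

\section{Fiber sums}\label{sum}

From now on $\Sig$ is a torus $T=\R^2/\Z^2$. We represent $a\in H^1(T;\Z)$ by a
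homomorphism $a\colon T\to\R/\Z$, and consider the cables
\[
T_{m,a}=\{(y,z)\in T\x D^2\mid z^m=\delta^me^{2\pi i a(y)}\}.
\]
If no prime factor of $m$ divides $a$, and $\delta$ is small, then $T_{m,a}$ is
a symplectic torus in the class $m[T]$.

In this section $m=2$ and $T$ is not $H_1$--injective, so the rank $r$ of
$H_1(T)\to H_1(X)$ is at most $1$. Form the symplectic sums \cite{G} with a
fiber $F$ of $E(1)$:
\[
Z=X\#_{T=F}E(1)=X_0\cup E_0,\qquad Z_a=X\#_{T_{2,a}=F}E(1).
\]
By the extension property of $E_0$, the manifold $Z_a$ depends only on the
oriented diffeomorphism type of $(X,T_{2,a})$, and not on a framing. Either sum
raises $\mathrm{e}+\mathrm{sign}=2(1-b_1+b^+)$ by $4$ and lowers $b_1$ by $r$.
So both have $b^+=b^+(X)+2-r>1$.

Put $H=H_2(X_0)$ and let $\pi\colon H\to H_2(X)$ be induced by inclusion. In
$\bd X_0=T\x S^1$, let $\tau$ be the class of $T\x\{1\}$, and write the class
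of the graph of $a$ as $\tau+R(a)$. We view these classes in $H$. The map $R$
is linear, and the rim tori $R(a)$ span the kernel of $\pi$ over $\Q$. This
kernel is isomorphic to the cokernel of $H^1(X;\Q)\to H^1(T;\Q)$, so $R\neq0$.

The function $z^2e^{-2\pi ia(y)}$ fibers $T\x D^2$ by tori over a disk. The
core is the only multiple fiber, and it has multiplicity $2$. The cable
$T_{2,a}$ is a regular fiber, and the fibers in $\bd X_0$ have class
$2\tau+R(a)$. It follows that
\[
Z_a=X_0\cup E_0',\qquad 2u=2\tau+R(a).
\]
Take $\varpi=[\omega]$ on $X_0$ and put $P=\sw_{X_0}$. By section \ref{sw}, $H$
injects into $H_2(Z)$ and $H_2(Z_a)$, and the gluing theorem and \eqref{log}
give $\sw_Z=P$ and $\sw_{Z_a}=P\cdot(t_u+t_u^{-1})$. In particular $P$ is a
nonzero Laurent polynomial, $\Delta(Z)\subset H\otimes\R$, and
\begin{equation}\label{poly}
\Delta(Z_a)=\Delta(Z)+[-u,u].
\end{equation}

\begin{lem}\label{span}
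Suppose that $X\setminus T$ contains no exceptional sphere and that $(X,T)$ is
not of type {\rm(E)}. Then $[T]$ lies in the linear span of $\pi(\Delta(Z))$.
\end{lem}

\begin{proof}
If $b^+(X)>1$, the gluing theorem for $X=X_0\cup(T\x D^2)$ gives
$\pi(P)=\pm\sw_X\cdot(t_T^{-1}-t_T)$. Since $\sw_X\ne0$, the Newton polytope of
$\pi(P)$ contains a segment parallel to $[T]$. This polytope lies in
$\pi(\Delta(Z))$.

Suppose that $b^+(X)=1$. The torus $T$ is not a section of an $S^2$--bundle,
since $r\le1$. Also $E_0$ contains no exceptional sphere, since $F$ is
characteristic. So $Z$ is minimal by (S3), and $K_X^2=K_Z^2\ge0$ by (S1).
Adjunction gives $K_X\cdot T=0$. As $[T]^\perp/[T]$ is negative definite, we
get $K_X=\kappa[T]$ for some $\kappa\in\Q$.

We know that $K_Z\in\Delta(Z)$, and we compute $\pi(K_Z)$. Let $S\subset X$ be
a surface meeting $T\x D^2$ in normal disks, with $S\cdot T=n$. Capping off
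$S\cap X_0$ with punctured sections of $E(1)$ gives a cycle $\hat S$ in $Z$.
The canonical class of $E(1)$ is $-1$ on a section, and each neck of the sum
contributes $2$, counted with sign. Thus
\[
\pi(K_Z)\cdot S=K_Z\cdot\hat S=K_X\cdot S-n+2n .
\]
Hence $\pi(K_Z)=K_X+[T]=(\kappa+1)[T]$, and we are done unless $\kappa=-1$.

If $\kappa=-1$, then $K_X\cdot\omega<0$, so $X$ is rational or ruled. Since
$K_X^2=0$, it is a nine-point blowup of $\CP$ or an $S^2$--bundle over a torus.
In the first case $(X,T)$ has type (E). In the second, $T$ has degree $2$ over
the base and is $H_1$--injective. Both cases have been excluded.
\end{proof}

\begin{thm}\label{two}
If $T$ is not $H_1$--injective and $(X,T)$ is not of type {\rm(E)}, then the
pairs $(X,T_{2,a})$ represent infinitely many diffeomorphism types.
\end{thm}

\begin{proof}
An unoriented type accounts for at most two oriented ones, so it suffices to
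show that $\nu(Z_a)$ is unbounded. Blowing down an exceptional sphere in
$X\setminus T$ divides each $\nu(Z_a)$ by $3$, and cannot produce a pair of
type (E). We may therefore assume that Lemma \ref{span} applies.

The span of $\Delta(Z)$ is a rational subspace, so it contains a class
$w=c\tau+R(b)$ with $c$ a positive integer and $b\in H^1(T;\Z)$. Since
$\Delta(Z)$ is convex and symmetric, it contains
$[-\varepsilon w,\varepsilon w]$ for some $\varepsilon>0$.

Let $p$ be an odd prime not dividing $c$. Choose $a$, not divisible by $2$,
with $ca\equiv2b\pmod p$. Since $R\ne0$, we can change $a$ by an element of
$2pH^1(T;\Z)$ so that
\[
y=R\bigl((ca-2b)/p\bigr)\in H
\]
is nonzero. Now $py=2cu-2w$. By \eqref{poly}, the lattice point $ny$ lies in
$\Delta(Z_a)$ whenever $|n|\le\frac p2\min(1/c,\varepsilon)$. Letting
$p\to\infty$ proves the theorem.
\end{proof}

\section{Framings and finite covers}\label{fr}

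If $T$ is $H_1$--injective, its rim tori vanish rationally and the preceding
argument gives no information. We show instead that an isotopy between
different cables would have to twist the normal bundle of a torus, and that
this is usually impossible.

\begin{lem}\label{pos}
If a symplectic 4--manifold is not rational or ruled, then none of its finite
covers contains a smooth torus of positive self-intersection.
\end{lem}

\begin{proof}
Let $C$ be such a torus in a connected finite cover $Y$. By (S2), $b^+(Y)=1$.
The manifold $Y$ is a blowup of a cover $Y'$ of a minimal model of the original
manifold. By (S1), $K_{Y'}^2\ge0$ and $K_{Y'}\cdot\omega\ge0$.

Write $[C]=C'-\sum a_ie_i$ with $C'\in H_2(Y')$. Then $C'^2>0$, and we orient
$C$ so that $\omega\cdot C'>0$. Each reflection $e_i\mapsto-e_i$ is induced by
a diffeomorphism, so we may assume that all $a_i\ge0$. The segment from $C'$ to
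$[C]$ consists of classes of positive square, so $\omega\cdot C>0$. The light
cone lemma gives $K_Y\cdot C=K_{Y'}\cdot C'+\sum a_i\ge0$. This contradicts
(S2).
\end{proof}

\begin{prop}\label{rigid}
Let $Y$ be a finite cover of a symplectic 4--manifold that is not rational or
ruled, and let $A\subset Y$ be an $H_1$--injective torus of square $0$. A
diffeomorphism of $Y$ which is isotopic to the identity and preserves $A$ also
preserves each normal framing of $A$, up to homotopy.
\end{prop}

\begin{proof}
The diffeomorphism acts trivially on $H_1(A)$, so we may assume that it fixes
$A$ pointwise. The isotopy then gives a smooth loop of embeddings
$\phi_s\colon A\to Y$, $s\in S^1=\R/\Z$. Their normal bundles form a plane
bundle $\mathcal N$ over $A\x S^1$ with Euler class $\pm\alpha\cup[ds]$, where
$\alpha\in H^1(A;\Z)$ is the change of framing.

Suppose that $\alpha\ne0$. Since $H^1(Y;\Q)\to H^1(A;\Q)$ is onto, there is a
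smooth map $f\colon Y\to S^1$ with $\langle\alpha\cup[df],A\rangle\ne0$.
Consider
\[
Y_n=\{(x,s)\in Y\x S^1\mid f(x)=ns\},\qquad
A_n=\{(y,s)\in A\x S^1\mid f(\phi_s(y))=ns\}.
\]
The first is an $n$--fold cover of $Y$. If $n>\max|\bd_sf(\phi_s(y))|$, the
second is a finite cover of $A$, hence a union of tori. For such $n$ the
embedding $(y,s)\mapsto(\phi_s(y),s)$ of $A\x S^1$ in $Y\x S^1$ is transverse
to $Y_n$. It therefore embeds $A_n$ in $Y_n$ with normal bundle
$\mathcal N|_{A_n}$.

In $A\x S^1$, the surface $A_n$ is dual to the sum of $-[df]|_A$ and a multiple
of $[ds]$. Its total self-intersection in $Y_n$ is thus
$\pm\langle\alpha\cup[df],A\rangle$, with a sign that does not depend on $f$.
Replacing $f$ by $-f$ if necessary makes this number positive. Some component
of $A_n$ then contradicts Lemma \ref{pos}.
\end{proof}

Next we define an invariant of two framed tori in a closed oriented 4--manifold
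$Y$. Let $A$ and $B$ be disjoint, oriented, framed and rationally homologous.
Suppose that $H_1(A;\Q)$ and $H_1(B;\Q)$ inject into $H_1(Y;\Q)$ with the same
image $U$. There is a class $\xi\in H^1(Y\setminus(A\cup B);\Q)$ with values
$1$ and $-1$ on the meridians of $A$ and $B$, and it is unique modulo
$H^1(Y;\Q)$. Using the framed pushoffs $A^+$ and $B^+$, set
\[
\ell(A,B)=\xi|_{A^+}-\xi|_{B^+}\in U^*.
\]
This does not depend on $\xi$. It is symmetric in $A$ and $B$, and is invariant
under ambient isotopy. Changing the framing of either torus by $\alpha$ adds
$\alpha$ to it.

\begin{thm}\label{inj}
Suppose that $T$ is $H_1$--injective and $(X,T)$ is not of type {\rm(R)}. Let
$m\ge2$ and let $\theta\in H^1(T;\Z)$ be primitive. Then the tori
$T_{m,j\theta}$ with $j$ prime to $m$ represent infinitely many isotopy
classes.
\end{thm}

\begin{proof}
Let $\Lambda=H_1(X)/\mathrm{torsion}$, and let $d$ be the index of $H_1(T)$ in
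its saturation in $\Lambda$. Let $q\colon Y\to X$ be the cover with group
$\Lambda/dm\Lambda$. We have $H_1(T)\cap dm\Lambda\subset mH_1(T)$. So on each
component $T'$ of $q^{-1}(T)$ we can write $\theta\circ q=m\theta'$ with
$\theta'\colon T'\to\R/\Z$. The part of $q^{-1}(T_{m,j\theta})$ in $T'\x D^2$
consists of the $m$ graphs
\[
z=\delta e^{2\pi i(j\theta'(y)+k/m)},\qquad k=0,\dots,m-1.
\]
Label these by $(T',k)$ and give them the product framing. Each is isotopic to
$T'$ as a framed torus.

Suppose that infinitely many of the $T_{m,j\theta}$ are isotopic. Lift the
isotopies to $Y$. There are only finitely many permutations of the labels.
Hence for some $j\ne j'$ there is an isotopy of $Y$ taking every graph for $j$
to the graph for $j'$ with the same label. It preserves their orientations,
since their homology classes have infinite order.

Let $A_j$ and $B_j$ be the graphs labelled $(T',0)$ and $(T',1)$, given by
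functions $z_A$ and $z_B$. The $\C^*$--valued function $(z-z_A)/(z-z_B)$ is
close to $1$ on $T'\x\bd D^2$. It therefore extends over the rest of $Y$, and
represents a class $\xi$ as above. Its restrictions to $A_j^+$ and $B_j^+$ have
classes $-j\theta'$ and $j\theta'$. Thus
\begin{equation}\label{ell}
\ell(A_j,B_j)=-2j\theta'.
\end{equation}
If $X$ is not rational or ruled, Proposition \ref{rigid} shows that the isotopy
carries product framings to product framings. Then \eqref{ell} gives $j=j'$, a
contradiction.

Otherwise $X$ is ruled over a torus, because $\pi_1(X)$ contains $\Z^2$. The
number $d$ is then the index of $\pi_1(T)$ in $\pi_1(X)$, and $d\ge2$ since the
pair is not of type (R). The preimage $q^{-1}(T)$ has $d$ components; choose a
second one, $T''$. The tori $T'$ and $T''$ are disjoint and have square $0$ and
equal area. As $b^+(Y)=1$, they are rationally homologous. Both carry all of
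$H_1(Y;\Q)$, and the classes $\theta'$ on the two tori define the same element
of $H^1(Y;\Q)$.

Let $C_j$ and $D_j$ be the graphs labelled $(T'',0)$ and $(T'',1)$. The
combination
\[
\ell(A_j,B_j)+\ell(C_j,D_j)-\ell(A_j,C_j)-\ell(B_j,D_j)
=-4j\theta'-2\ell(T',T'')
\]
is independent of all four framings. It is therefore preserved by the isotopy,
and again $j=j'$.
\end{proof}

\section{The exceptional pairs: type (R)}\label{rul}

We use two results of McDuff \cite{Mc}; see also \cite{We}. First, for a
generic tame almost complex structure $J$, each exceptional class is
represented by a unique embedded $J$--sphere, and these spheres move by an
isotopy along a generic path of such structures. One may require that a given
symplectic torus be $J$--holomorphic, since no nonconstant $J$--sphere lies in
the torus. Second, on a minimal ruled surface with base of positive genus, the
$J$--spheres in the fiber class form a smooth fibration for every tame $J$, and
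this fibration varies smoothly with $J$.

The first result and positivity of intersections have the following
consequence.
\begin{itemize}
\item[$(*)$] Given disjoint exceptional spheres $S_1,\dots,S_n$, any symplectic
torus is isotopic to a symplectic torus which meets each $S_i$ transversely and
positively.
\end{itemize}

\begin{lem}\label{down}
Let $\bar X$ be obtained from $X$ by blowing down disjoint exceptional spheres
$S_i$ with $S_i\cdot T=0$. Then the class $m[T]$ contains at most as many
isotopy classes of symplectic tori in $X$ as in $\bar X$.
\end{lem}

\begin{proof}
By $(*)$ we need only consider tori in $X\setminus\bigcup S_i$. This is
symplectomorphic to the complement of finitely many closed balls in $\bar X$.
An isotopy in $\bar X$ between two such tori has a 3--dimensional trace, so it
can be made to miss the centers of the balls. It can then be pushed radially
out of the balls, keeping its ends fixed.
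\end{proof}

\begin{prop}\label{bundle}
Let $X$ be a minimal ruled surface over a base of genus $g\ge1$. Let
$\Sig\subset X$ be a symplectic surface of genus $g$ and square $0$ which has
degree one over the base. For $m=2,3$, the symplectic surfaces in the class
$m[\Sig]$ fall into finitely many isotopy classes.
\end{prop}

\begin{proof}
The intersection form is even, so $X$ is the trivial bundle $\Sig\x S^2$. Let
$C$ be a symplectic surface in the class $m[\Sig]$, and make it holomorphic for
a tame $J$. By positivity of intersections, projection along the $J$--fibers
makes $C$ a branched cover of the base, of degree $m$. The adjunction formula
gives $\mathrm{e}(C)=m\,\mathrm{e}(\Sig)$, so there is no branching and $C$ is
transverse to the fibers.

The space of tame $J$ is connected. After an isotopy, $C$ is therefore
transverse to the fibers of one fixed ruling. It is then described by a map
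from $\Sig$ to the space $\mathcal C_m$ of $m$--point subsets of $S^2$, and
homotopic maps give isotopic surfaces.

The space $\mathcal C_3$ is finitely covered by $PSL_2(\C)$. It has finite
$\pi_1$ and trivial $\pi_2$, so there are finitely many homotopy classes. The
space $\mathcal C_2$ is homotopy equivalent to $\mathbb{RP}^2$. Since $C$ is
connected, the induced homomorphism $\pi_1(\Sig)\to\Z/2$ is nontrivial. The
maps inducing a given nontrivial homomorphism are classified by a quotient of
$H^2(\Sig;\widetilde\Z)\cong\Z/2$, where $\widetilde\Z$ is the corresponding
twisted coefficient system. So again there are finitely many classes.
\end{proof}

Now let $(X,T)$ have type (R), and blow down exceptional spheres disjoint from
$T$ until none remain. Suppose that the resulting ruled surface is not minimal.
Then it has two exceptional classes whose sum is the fiber class. Both have
nonnegative intersection with $T$ by $(*)$, and the two intersection numbers
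add up to $1$. So one of them is $0$, and $(*)$ provides a further exceptional
sphere disjoint from $T$, a contradiction. Lemma \ref{down} and Proposition
\ref{bundle} now give:

\begin{thm}\label{typeR}
If $(X,T)$ has type {\rm(R)}, then $2[T]$ and $3[T]$ contain only finitely many
isotopy classes of symplectic tori.\qed
\end{thm}

\section{The exceptional pairs: type (E)}\label{rat}

By a \emph{nodal torus} we mean an immersed oriented torus whose only
singularities are positive transverse double points. We need the genus one case
of a theorem of Shevchishin.

\begin{ther}[Shevchishin \cite{Sh}]
Any two symplectic nodal tori of the same degree in $\CP$ are isotopic through
symplectic nodal tori.
\end{ther}

A symplectic nodal torus of degree $6$ has nine nodes. To pass to the blowup we
must control both their order and their tangent planes.

\begin{lem}\label{perm}
Given two symplectic nodal tori of degree $6$, every bijection between their
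nodes is induced by an isotopy through smooth nodal tori.
\end{lem}

\begin{proof}
By Shevchishin's theorem it suffices to realize every permutation for one
example. Identify a neighborhood of a smooth cubic $Q$ with a disk bundle in
its normal bundle, which has degree $9$. Take a section $s$ with exactly nine
zeros, all positive and nondegenerate. Take also a map $g\colon Q\to S^1$ whose
class is not divisible by $2$. For small $\delta$, the equation
\begin{equation}\label{model}
z^2=\delta^2g(y)\,s(y)^2
\end{equation}
defines a symplectic nodal torus of degree $6$, with nodes at the zeros of $s$.

We may suppose that on some coordinate disk $g=1$ and
\[
s(y)=y^9+\rho(y)\Bigl(\prod_{i=1}^9(y-y_i)-y^9\Bigr).
\]
Here $\rho$ is a cutoff function equal to $1$ near $0$, and the $y_i$ are
distinct points very close to $0$. This section depends only on the unordered
set $\{y_i\}$. Moving the $y_i$ therefore realizes every permutation.
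\end{proof}

\begin{lem}\label{lift}
Fix points $p_1,\dots,p_9\in\CP$ and oriented complex coordinates centered at
each. Let $C_s$, $0\le s\le1$, be an isotopy of nodal tori with nine ordered
nodes. Suppose that for $s=0,1$ the $i$th node is $p_i$, and that near it the
two branches are complex lines with their complex orientations. Then the proper
transforms of $C_0$ and $C_1$ are isotopic in the blowup at the $p_i$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the space of ordered 9--tuples of distinct points of $\CP$,
each carrying an ordered pair of positively transverse oriented tangent
2--planes. It fibers over the ordered configuration space, which is simply
connected. The fiber is a product of copies of
$GL_4^+/(GL_2^+\x GL_2^+)\simeq S^2\x S^2$. So $\mathcal P$ is simply
connected. The subspace $\mathcal P_0$, where the points are the $p_i$ and the
planes are complex lines, is connected.

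The nodes of $C_s$ and their tangent planes trace a path in $\mathcal P$ with
ends in $\mathcal P_0$. It can be deformed into $\mathcal P_0$ with its ends
fixed. By isotopy extension, this deformation is induced by diffeomorphisms of
$\CP$ that are the identity for $s=0,1$. We may thus assume that every $C_s$
has its nodes at the $p_i$, with complex tangent lines.

Each branch is now the graph, over its tangent line, of a function vanishing to
second order. Cut these functions off so that they vanish very near the $p_i$.
This creates no new intersections and does not change $C_0$ or $C_1$. The
proper transforms of the resulting tori form the required isotopy.
\end{proof}

\begin{thm}\label{typeE}
If $(X,T)$ has type {\rm(E)}, any two symplectic tori in the class $2[T]$ are
isotopic.
\end{thm}

\begin{proof}
By Lemma \ref{down} we may assume that $n=9$. By $(*)$ we may assume that each
of the two tori meets each of the nine exceptional spheres in two positive
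transverse points. After a further isotopy through symplectic tori
\cite[Lemma 2.3]{G}, they agree near these points with normal disks of standard
neighborhoods of the spheres.

Symplectic blowing down replaces each sphere by a ball, and the punctured
normal disks extend across the ball as complex lines through its center. The
two tori become symplectic nodal tori of degree $6$ in $\CP$. A radial
diffeomorphism identifies $X$ with the complex blowup at the nine centers, and
identifies the original tori with the proper transforms. Now apply Lemmas
\ref{perm} and \ref{lift}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Parts (a) and (b) are Theorems \ref{typeE} and \ref{typeR}. In part (c),
Theorem B covers $m\ge4$, and also $m=3$ when $T$ is not $H_1$--injective.
Theorem \ref{two} covers $m=2$ when $T$ is not $H_1$--injective. In all these
cases the tori are inequivalent under diffeomorphisms. The remaining cases
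follow from Theorem \ref{inj}.
\end{proof}

The failure of the braiding construction for $m=2$ in $E(1)$ can also be seen
without Shevchishin's theorem. The proper transform of \eqref{model} is the
cable $T_{2,[g]}$ of the fiber, taken with respect to the framing given by $s$.
Dragging one zero of $s$ around a loop in $Q$ multiplies $s$ by a function
whose class is dual to the loop. This changes $[g]$ by twice that class. By
Lemma \ref{lift}, the isotopy class of $T_{2,a}\subset E(1)$ therefore depends
only on $a$ modulo $2$. The argument for $m=2$ in \cite{EP} compares fiber sums
with $E(r)$ for $r>1$. Such sums depend on a framing of the cable, and an
isotopy need not preserve the chosen framings.

\end{document}
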